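\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbf A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trl}{\operatorname{tr}_\Lambda}
\newcommand{\diml}{\operatorname{dim}_\Lambda}
\newcommand{\indl}{\operatorname{ind}_\Lambda}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\sdr}{\sigma_{\Lambda,\mathrm{dR}}}
\newcommand{\sho}{\sigma_{\Lambda,\mathrm{Hodge}}}
\newcommand{\san}{\sigma_{\Lambda,\mathrm{an}}}

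\title{The Atiyah--Patodi--Singer signature formula for measured foliations\\ tangent to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ be a compact domain with smooth boundary in a foliated manifold with oriented leaves of dimension $4k$ and a holonomy invariant transverse measure $\Lambda$. Antonini proved a signature formula for $X$ when the leaves are transverse to $\partial X$. We remove the transversality assumption.

In the first part we prove the formula for noncompact foliated manifolds of bounded geometry and finite volume. In the second part we allow tangencies, near which the boundary leaves may have unbounded curvature, and prove
$$\sdr(X)=\int_XL\,d\Lambda-\int_{\partial X}T\,d\Lambda-\eta_\Lambda(\partial X),$$
where $T$ is the transgression of the $L$-form. The only hypothesis is an integrability condition which, for every $\Lambda$, holds for almost every boundary. For an arbitrary boundary the signature is still finite, and the formula holds with the boundary term replaced by its limit along an exhaustion. An example shows that the limit cannot always be replaced by the eta invariant of the boundary itself.
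\end{abstract}

\tableofcontents

\section{Introduction}

The signature of a closed oriented $4k$-manifold can be computed from de Rham cohomology, from harmonic forms, or as an index, and by Hirzebruch's theorem it is the integral of the $L$-form. Atiyah \cite{At} extended this to Galois coverings and Connes \cite{Co} to measured foliations.

On a manifold with boundary the formula acquires the eta invariant of Atiyah, Patodi and Singer \cite{APS}. If the metric is not a product near the boundary, it also acquires the integral of a local form $T$ found by Gilkey \cite{Gi}. The case of coverings is due to Vaillant \cite{Va} and to L\"uck and Schick \cite{LS}. For measured foliations, Ramachandran \cite{Ra} defined the eta invariant and proved an index theorem, and Antonini \cite{An} proved
\begin{equation}\label{old}
\sdr=\sho=\san=\langle L(T\F),C_\Lambda\rangle+\tfrac12\eta_\Lambda(D^{\F_\partial})
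\end{equation}
for a compact manifold with a product metric near the boundary.

Both theorems assume that \emph{the foliation is transverse to the boundary}. So do the later work on the measured signature \cite{AW}, the higher index theorems \cite{LP,EZ}, and the cut and paste construction of \cite{BH}. This is a real restriction, which cannot be achieved by perturbation. For instance, no ball in a foliated chart of positive codimension satisfies it, since a transverse coordinate attains its maximum on the boundary of the ball. The closest results we know which allow tangencies concern densities of Euler characteristics and Betti numbers for quasiperiodic functions (Gusein-Zade, Esterov; see \cite{DL}). They involve no spectral boundary term.

In this paper we drop transversality. Let $(M,\F)$ be a foliated manifold with oriented leaves of dimension $n=4k$, and let $\Lambda$ be a holonomy invariant transverse Radon measure. Let $g$ be any smooth leafwise metric, and let $\mu$ be the measure on $M$ defined by $g$ and $\Lambda$. A \emph{domain} is a compact set $X=\{f\le0\}$, where $0$ is a regular value of the smooth function $f$ on $M$. The leaves are tangent to $\partial X$ along the zero set $\Sigma$ of
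$$\rho=\big(f^2+|d_\F f|^4\big)^{1/4}.$$
We put $Y=\partial X\setminus\Sigma$.

\begin{dfn}
The domain $X$ is \emph{tame} if $\int_X\rho^{-n}\,d\mu<\infty$.
\end{dfn}

This condition does not depend on $f$ or $g$, and it holds trivially if $\Sigma=\emptyset$.

\begin{thm}\label{A}
Let $X$ be tame. Then almost every leaf of $Y$ is complete for $g$, the de Rham signature of $X$ is finite, and
\begin{equation}\label{main}
\sdr(X)=\int_XL(g)\,d\Lambda-\int_YT(g)\,d\Lambda-\eta_\Lambda(Y,g),
\end{equation}
all integrals being absolutely convergent. This number is also the Hodge signature and the analytic signature of $X\setminus\Sigma$ with a cylinder attached, for any admissible metric (Section \ref{index}) uniformly equivalent to $\rho^{-2}g$.
\end{thm}

Here $\eta_\Lambda(Y,g)$ is given by the usual heat kernel integral for the induced metric. In our normalization $\eta_\Lambda(D^{\F_\partial})=-2\eta_\Lambda(Y,g)$, so \eqref{old} is the case where $\Sigma$ is empty and $g$ is a product near the boundary. Unlike transversality, tameness is generic.

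\begin{thm}\label{B}
Let $X=\{f\le0\}$ be any domain.
\begin{enumerate}
\item Suppose that the leafwise $1$-jets of $\varphi_1,\dots,\varphi_l\in C_c^\infty(M)$ span at every point of a neighbourhood of $X$. Then, whatever $\Lambda$ is, $\{f+\sum a_i\varphi_i\le0\}$ is tame for almost every small $a\in\R^l$.
\item If $\Lambda$ has locally bounded density, then $X$ is tame whenever $(f,d_\F f)$ is transverse to the zero section of $\R\oplus T^*\F$. This is an open and dense condition.
\end{enumerate}
\end{thm}

The last theorem makes no assumption on the boundary.

\begin{thm}\label{C}
Let $U\subset M$ be a relatively compact open set, for example the interior of an arbitrary domain. Then $\sdr(U)$ is finite and $U$ can be exhausted by tame domains $X_j$. For every such exhaustion
\begin{equation}\label{limit}
\sdr(U)=\int_UL(g)\,d\Lambda-\lim_{j\to\infty}\Big(\int_{Y_j}T(g)\,d\Lambda+\eta_\Lambda(Y_j,g)\Big).
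\end{equation}
If $X$ is tame, then $\sdr(\inte X)=\sdr(X)$.
\end{thm}

One would like \eqref{main} to hold whenever almost every leaf is transverse to the boundary. This is false, even for absolutely continuous $\Lambda$: in Section \ref{example} both boundary terms are infinite. We do not claim that tameness is necessary. In particular, we do not know whether \eqref{main} holds for every domain when $\Lambda$ has bounded density; in that generality we prove only \eqref{limit}.

We now describe the sections and the origin of the methods.

\medskip\noindent{\bf Geometric setting.} The metric $\rho^{-2}g$ sends the tangencies to infinity and has bounded geometry. Tameness means that it has finite volume.

\medskip\noindent{\bf The eta invariant.} We use a pointwise form of the Cheeger--Gromov bound \cite{CG}. On closed manifolds the eta invariant is conformally invariant (see \cite{Dai}), but our conformal factor is unbounded and the small spectrum has to be controlled. We do this by a monotonicity property of $*d$ under conformal changes.

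\medskip\noindent{\bf The index formula.} The theorems of \cite{Ra,An} assume compactness, so we prove the one we need. As in \cite{Va,An}, we perturb the operator on the cylinder. Its index is computed from a parametrix, in the manner of \cite{APS} and of Hochs, Wang and Wang \cite{HWW}.

\medskip\noindent{\bf The signature formula.} A cycle of three inequalities identifies the positive and negative parts of the signatures separately. As in \cite{LS} we discard a small spectral interval, but no long exact sequence is needed. We then let the metric degenerate from $\rho^{-2}g$ to $g$.

\section{Geometric setting}

Forms, derivatives and distances are leafwise from now on, and $m=n-1$. We write $\int\omega\,d\Lambda$ for the pairing of a top degree form with the Ruelle--Sullivan current. Boundaries are oriented with the outward normal first.

The manifold $N=X\setminus\Sigma$ is in general not compact, and its boundary $Y$ is transverse to $\F$. The leaves of $N$ and $Y$ are their intersections with the leaves of $M$, and may be disconnected. When working on one leaf we denote it by $N$ or $Y$ as well.

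A leafwise metric has \emph{bounded geometry} if the leaves are complete and satisfy the conditions of \cite{Sc} with constants independent of the leaf. These conditions are a normal collar of fixed width, lower bounds on the injectivity radii, and bounds on all derivatives of the curvature and of the second fundamental form. Let $\bar g=\rho^{-2}g$, and let $\bar\mu$ denote the associated measures on $N$ and on $Y$.

\begin{lem}\label{geom}
\begin{enumerate}
\item The metric $\bar g$ has bounded geometry on $N$, and all $\bar g$-derivatives of $\log\rho$ of positive order are bounded.
\item If $X$ is tame, then $\mu(\Sigma)=0$ and $\bar\mu(N),\bar\mu(Y)<\infty$. For almost every leaf $\ell$ of $M$, the set $N\cap\ell$ is closed in $\ell$ and $Y\cap\ell$ is complete for $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in N$ and $r=\rho(x)$. We use the chart $z\mapsto\exp_x(rz)$, $|z|\le c$, of the leaf of $M$. Since $X$ is compact, $r^{-2}g$ and its inverse are uniformly bounded in $C^\infty$ in these charts. So is $F=r^{-2}f$: its value and gradient at $0$ are at most $1$, and its derivatives of order $j\ge2$ are $O(r^{j-2})$.

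Hence $(\rho/r)^4=F^2+|dF|^4$, with the norm taken for $r^{-2}g$, is bounded in $C^\infty$. It equals $1$ at the origin, and we fix $c$ so that it stays in $[1/2,2]$. Then $\bar g$ and $\log(\rho/r)$ are bounded in $C^\infty$, and $|dF|\ge1/2$ on $\{F=0\}$. By the implicit function theorem, $Y$ is a single graph with uniform bounds in a ball of fixed size about each of its points. This proves 1.

Tameness says that $\mu(\Sigma)=0$ and $\bar\mu(N)<\infty$. The uniform collar gives $\bar\mu(Y)\le C\bar\mu(N)$. Suppose that points $x_i\in N$ of a plaque converge in that plaque to a point of $\Sigma$. Then $\rho(x_i)\to0$, so the $\bar g$-balls in $N$ of a fixed small radius about a subsequence are disjoint and lie in the plaque. The plaque therefore has infinite $\bar g$-volume. Such plaques form a null set, whose saturation is null. On the remaining leaves $N\cap\ell$ and $Y\cap\ell$ are closed in $\ell$. Completeness follows because they lie in the compact set $X$.
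\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since $n\ge4$, the function $(|s|+|\xi|^2)^{-n/2}$ is locally integrable on $\R\times\R^n$: integration in $s$ leaves $C|\xi|^{2-n}$. Put $f_a=f+\sum a_i\varphi_i$, and let $\rho_a$ be the corresponding function.

For $x$ in a compact neighbourhood $K$ of $X$, the affine map $a\mapsto(f_a(x),d_\F f_a(x))$ is onto, uniformly in $x$. So $\int_{|a|\le1}\rho_a(x)^{-n}da$ is bounded on $K$. Fubini's theorem gives $\int_K\rho_a^{-n}d\mu<\infty$ for almost every $a$, which proves 1.

In case 2, the components of $(f,d_\F f)$ are part of a coordinate system near each point of $\Sigma$, and the same integral applies. Openness is clear, and density follows from Sard's theorem for the family $f_a$.
\end{proof}

\begin{rem}
In codimension one, suppose that $X$ is given near a tangency by $h(x)\le t$, where $t$ is the transverse coordinate and $h$ has a nondegenerate critical point at $0$ with $h(0)=0$. Then $\rho^2\asymp|t|+|x|^2$. Tameness near this point follows from $\int\log(1/|t|)\,d\Lambda(t)<\infty$.
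\end{rem}

\section{Von Neumann algebras, signatures and indices}

We use Connes' integration theory \cite{Co,MS}. A \emph{space} is a random Hilbert space, such as a measurable field of closed subspaces of the leafwise $L^2$ forms. An \emph{operator} is a measurable leafwise family, uniformly bounded unless stated otherwise. There is a faithful normal semifinite trace $\trl$, obtained by integrating local traces against $\Lambda$, and a dimension $\diml$. If there is an injective operator $V\to W$, then $\diml V\le\diml W$. Hence the kernel of any operator $V\to W$ has codimension at most $\diml W$.

\subsection{The de Rham signature}

Let $Q$ be a bounded Hermitian form on a space $V$, represented by a self-adjoint operator $G$. Let $V_\pm$ be the spectral subspace of $G$ for $\pm(0,\infty)$, and put $b^\pm(V)=\diml V_\pm$.

\begin{lem}\label{forms}
\begin{enumerate}
\item If an operator $S:V'\to V$ satisfies $\pm Q(Sv,Sv)>0$ for all $v\ne0$, then $\diml V'\le b^\pm(V)$. Consequently $b^\pm$ is monotone in $V$, is the same for equivalent norms, and drops by at most $\delta$ on a subspace of codimension $\delta$.
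\item If the subspaces $V_j$ increase and have dense union in $V$, then $b^\pm(V_j)\to b^\pm(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
In 1, the composition of $S$ with the projection onto $V_\pm$ is injective. For the last assertion, intersect the subspace with $V_\pm$.

In 2, the compressions $G_j$ of $G$ to $V_j$ converge strongly to $G$. So $\varphi(G_j)\to\varphi(G)$ strongly for every continuous $\varphi$ with $0\le\varphi\le\mathbf 1_{\pm(0,\infty)}$. Lower semicontinuity of the trace gives $\liminf b^\pm(V_j)\ge b^\pm(V)$, and monotonicity gives the rest.
\end{proof}

We apply this to $Q(\omega,\omega')=\int\omega\wedge\overline{\omega'}$ on $2k$-forms.

\begin{dfn}
For compact $K\subset M$, let $Z(K)$ be the space of closed $L^2$ forms of degree $2k$ on the leaves of $M$ which vanish outside $K$. For a relatively compact open set $U$, let $Z(U)$ be the closure of the union of the $Z(K)$ with $K\subset U$. For a foliated manifold $N$ with transverse boundary, let $Z(N)$ be the space of $L^2$ forms of degree $2k$ whose extension by zero across the boundary is closed. In each case we write $b^\pm(\cdot)=b^\pm(Z(\cdot))$, and $\sdr=b^+-b^-$ when both are finite.
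\end{dfn}

For complete leaves, $Z(N)$ is the kernel of $d$ with Dirichlet conditions, and $Q$ descends to reduced relative cohomology. So this is the de Rham signature of \cite{An}. If $X$ is tame, then $Z(X)=Z(X\setminus\Sigma)$ by Lemma \ref{geom}.

The $L^2$ norm of a $2k$-form is conformally invariant. Therefore \emph{$b^\pm(N)$ is the same for all metrics uniformly equivalent to a conformal multiple of $g$}.

\subsection{Indices}

The next lemma is the argument of \cite{At}, written for a semifinite trace.

\begin{lem}\label{atiyah}
Let $E$ be closed and densely defined, and let $P$ be a bounded operator with range in the domain of $E$. Suppose that $R_-=1-EP$ and the closure $R_+$ of $1-PE$ are trace class. Then $\ker E$ and $\ker E^*$ are finite dimensional, and $\indl E=\trl R_+-\trl R_-$.
\end{lem}

\begin{proof}
Let $\Pi_+$ and $\Pi_-$ project onto $\ker E$ and $\ker E^*$. Then $R_+\Pi_+=\Pi_+$ and $\Pi_-R_-=\Pi_-$, so both projections have finite trace.

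Let $e_+$ and $e_-$ be the spectral projections of $|E|$ and $|E^*|$ for $[\epsilon,1/\epsilon]$. Since $ER_+=R_-E$ on the domain, $E$ conjugates $e_+R_+e_+$ to $e_-R_-e_-$, and these have equal traces. Letting $\epsilon\to0$ gives $\trl((1-\Pi_+)R_+)=\trl((1-\Pi_-)R_-)$, which is the claim.
\end{proof}

\section{The eta invariant}

\subsection{Cheeger--Gromov--Taylor estimates}

A metric $h$ is \emph{regular at scale $r$} at $y$ if, in a chart on the unit ball centred at $y$, the coefficients of $r^{-2}h$ and of its inverse lie in a fixed bounded subset of $C^\infty$. Let $\Delta$ be the Hodge Laplacian. On complete manifolds, finite propagation speed and local elliptic estimates give the following facts \cite{CGT}.

\begin{itemize}
\item[(K1)] If $h$ is regular at scale $1$ at $y$, then $\tr e^{-\Delta}(y,y)\le C$.
\item[(K2)] If two manifolds share a ball $B(y,R)$, then the difference of their heat kernels at $(y,y)$, and of any derivative, is $O(t^\infty)$ as $t\to0$. For fixed $t$ it tends to zero as $R\to\infty$. The constants depend only on the geometry near $y$.
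\item[(K3)] In bounded geometry, let $a,b$ be cutoff functions with bounded derivatives. If their supports are a positive distance apart, then $ae^{-t\Delta}b$ is $O(t^\infty)$ between any two Sobolev spaces. The same holds for $a(e^{-t\Delta}-e^{-t\Delta'})b$ if two manifolds agree on a uniform neighbourhood of both supports.
\end{itemize}

In bounded geometry we call $R$ \emph{smoothing} if it maps $L^2$ boundedly into every Sobolev space. If, in addition, its values are supported in a set $W$ of finite measure, then $R$ is trace class. Indeed, $R$ is the product of $\mathbf 1_W(1+\Delta)^{-n}$ and $(1+\Delta)^nR$, and both are Hilbert--Schmidt by the Sobolev embedding. If $R^*$ is smoothing too, then $\trl R$ is the integral of the pointwise trace of the kernel on the diagonal.

\subsection{The eta density}

Let $(Y,h)$ be complete and oriented of dimension $m=4k-1$. The operator $B=*d$ on $(2k-1)$-forms is self-adjoint, and $B^2=\Delta$ on the range of the projection $\Pi$ onto $(\ker d)^\perp$. Put
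$$e_t(y)=\frac1{\sqrt{\pi t}}\tr\big(Be^{-t\Delta}\big)(y,y),\qquad\eta_\Lambda(Y,h)=\int_Y\int_0^\infty e_t(y)\,dt\,d\mu_h(y).$$

\begin{lem}\label{density}
If $h$ is regular at scale $r$ at $y$, then
$$|e_t(y)|\le Cr^{-m-2}\quad(t\le r^2),\qquad\int_0^\infty|e_t(y)|\,dt\le Cr^{-m}.$$
Moreover $\int_s^\infty|e_t(y)|\,dt\le\tr(\Pi e^{-s\Delta})(y,y)$ for all $s>0$.
\end{lem}

\begin{proof}
We have $|\tr(Be^{-t\Delta})(y,y)|\le\tr(|B|e^{-t\Delta})(y,y)$. For $\lambda\ne0$,
\begin{equation}\label{erfc}
\int_s^\infty(\pi t)^{-1/2}|\lambda|e^{-t\lambda^2}dt=\erfc(\sqrt s|\lambda|)\le e^{-s\lambda^2}.
\end{equation}
This gives the last assertion.

For the others we may rescale to $r=1$. The integral over $t\ge1$ is then bounded by (K1). Up to a factor $-2$, $\tr(Be^{-t\Delta})(y,y)$ is the corresponding quantity for the odd signature operator; see \eqref{AB}. That operator is a twisted Dirac operator, so on a closed manifold this quantity is $O(t^{1/2})$ by Bismut and Freed \cite{BF}, uniformly for metrics in a bounded family. By (K2) the same bound holds at $y$. Hence $|e_t(y)|\le C$ for $t\le1$.
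\end{proof}

\subsection{Conformal changes}

Suppose that the leaves of $Y$ are complete for $h$. Put $\Theta_h(s)=\trl(\Pi e^{-s\Delta})$. If $h$ has bounded geometry and finite volume, then $\Theta_h(s)$ is finite and tends to zero as $s\to\infty$.

\begin{lem}\label{mono}
If $h_1=w^2h$ with $1\le w\le C$, then $\Theta_h(s)\le\Theta_{h_1}(s)$ for all $s>0$.
\end{lem}

\begin{proof}
The two metrics have the same $L^2$ forms and the same $\ker d$. For a $(2k-1)$-form $\alpha$,
$$\|\alpha\|_1^2=\int w|\alpha|^2\ge\|\alpha\|^2,\qquad\|d\alpha\|_1^2=\int w^{-1}|d\alpha|^2\le\|d\alpha\|^2 .$$
Let $\alpha\neq0$ lie in the spectral subspace of $|B|$ for $(0,\lambda]$. Then $\alpha\notin\ker d$, and
$$\|d\alpha\|_1\le\|d\alpha\|\le\lambda\operatorname{dist}(\alpha,\ker d)\le\lambda\operatorname{dist}_1(\alpha,\ker d).$$
So $\alpha$ has a nonzero component in the spectral subspace of $|B_1|$ for $(0,\lambda]$. The first spectral subspace thus injects into the second. Integrate the resulting inequality of dimensions against $-d(e^{-s\lambda^2})$.
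\end{proof}

\section{The index formula}\label{index}

Let $N$ be a measured foliated manifold, not necessarily compact, with transverse boundary $Y$. A leafwise metric on $N$ is \emph{admissible} if it has bounded geometry and finite volume and is a product on a collar of constant width. Then $Y$ has finite volume too, and $\eta_\Lambda(Y)$ converges absolutely by Lemma \ref{density}.

Fix such a metric. After a constant rescaling the collar is $Y\times[-7,0]$, with outward coordinate $u$. Let $\widehat N=N\cup(Y\times[0,\infty))$.

\subsection{The perturbed signature operator}

Let $D=d+d^*$ on $\widehat N$, graded by $\tau=i^{p(p-1)+2k}*$ on $p$-forms. In degree $2k$ we have $\tau=*$. For $u\ge-7$ write a form as $\alpha+du\wedge\beta=(\alpha,\beta)$, and let $D_Y=d+d^*$ on $Y$. Then
$$D=c(\partial_u+\bA),\qquad c(\alpha,\beta)=(-\beta,\alpha),\qquad\bA(\alpha,\beta)=-(D_Y\beta,D_Y\alpha).$$
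The operator $\bA$ commutes with $\tau$ and anticommutes with $c$, and $|\bA|=|D_Y|\oplus|D_Y|$ preserves degrees.

Identify the bundle $\{\tau=1\}$ with the forms on $Y$ through $\alpha$, and $\{\tau=-1\}$ with $\{\tau=1\}$ through $c$. Then $D^+=\partial_u+A$, where $A$ is the odd signature operator, called $D^{\F_\partial}$ in \cite{An}. The only components of $A$ which preserve degrees are $-{*d}$ in degree $2k-1$ and $-d*$ in degree $2k$. They are conjugate under $*$, so
\begin{equation}\label{AB}
\tr(Ae^{-tA^2})(y,y)=-2\tr(Be^{-t\Delta})(y,y).
\end{equation}

On harmonic forms of $Y$, let $\varsigma=1$ in degrees $\le2k-1$ and $\varsigma=-1$ in degrees $\ge2k$. This is the splitting of degrees that occurs in Cheeger's theory of cones \cite{Ch}. Define $S(\alpha,\beta)=(\varsigma\alpha,-\varsigma\beta)$ on $\ker\bA$, and $S=0$ on its orthogonal complement. Put
$$J=\sign\bA+S,\qquad\cD=D+\mathbf 1_{\{u>0\}}\,cJ .$$
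Then $J$ is a self-adjoint involution which commutes with $\bA$ and $\tau$ and anticommutes with $c$. Hence $\cD$ is odd and self-adjoint on $H^1(\widehat N)$. On the cylinder $\cD^+=\partial_u+A+\mathbf 1_{\{u>0\}}J$.

The restriction of $S$ to $\{\tau=1\}$ is $\varsigma$. Its $\Lambda$-trace vanishes, because $*$ exchanges the harmonic forms of degrees $p$ and $m-p$.

\subsection{Computation of the index}

\begin{prop}\label{ind}
The kernel of $\cD$ is finite dimensional, and $\indl\cD^+=\int_NL\,d\Lambda-\eta_\Lambda(Y)$.
\end{prop}

\begin{proof}
Choose smooth functions of $u$, extended by constants to $\widehat N$, as follows:
\begin{itemize}
\item $\phi_1=1$ for $u\le-4$ and $\phi_1=0$ for $u\ge-3$, and $\phi_2=1-\phi_1$;
\item $\psi_1=1$ for $u\le-2$ and $\psi_1=0$ for $u\ge-1$;
\item $\psi_2=0$ for $u\le-6$ and $\psi_2=1$ for $u\ge-5$.
\end{itemize}
Fix $t>0$ and let $P_1=\int_0^tD^-e^{-sD^+D^-}ds$. On the cylinder let $P_2$ have the operator valued kernel
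$$P_2(u,v)=J\,\mathbf 1_{\{J(u-v)>0\}}\exp\big(-|A||u-v|-|u_+-v_+|\big),\qquad u_+=\max(u,0).$$
It is a fundamental solution of $\cD^+$. At a spectral value $\lambda$ of $A$, and for $u,v\ge-7$, it is bounded by $e^7e^{-(|\lambda|+1)|u-v|}$. So $\psi_2P_2\phi_2$ maps $L^2$ boundedly to $H^1$, and $P_2\cD^+$ is the identity on $H^1$ sections supported in $u>-7$.

For $P=\psi_1P_1\phi_1+\psi_2P_2\phi_2$ we obtain
\begin{align*}
R_-&=1-\cD^+P=\psi_1e^{-tD^+D^-}\phi_1-\psi_1'P_1\phi_1-\psi_2'P_2\phi_2,\\
R_+&=1-P\cD^+=\psi_1e^{-tD^-D^+}\phi_1+(\psi_1P_1-\psi_2P_2)\phi_1'.
\end{align*}
The two heat operator terms are trace class. By the local index theorem \cite{BGV}, which is uniform in bounded geometry, the difference of their traces tends to $\int_N\phi_1L\,d\Lambda$ as $t\to0$. This equals $\int_NL\,d\Lambda$, since $L$ vanishes on the collar.

Let $\kappa(u)$ be supported in $(-5,-2)$ and equal to $1$ near $[-4,-3]$. Consider the operators $\psi_1'P_1\phi_1$ and $\psi_2'P_2\phi_2$, and the adjoints of $(1-\kappa)\psi_jP_j\phi_1'$. By (K3) and the formula for $P_2$, they are smoothing, with values supported in $N$. So they are trace class. Their traces vanish, because the left and right cutoffs have disjoint supports.

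There remains $\kappa(P_1-P_2)\phi_1'$. By (K3) we may replace $P_1$ with the analogous operator $P_1^0$ on $Y\times\R$, at the cost of a trace class error with trace $O(t^\infty)$. For $u,v<0$, and at a spectral value $\lambda$, the operator $P_2$ is convolution with
$$q(w)=J\mathbf 1_{\{Jw>0\}}e^{-|\lambda w|}.$$
Let $p_t$ be the heat kernel of the line. From $(\partial_w+\lambda)q=\delta_0$ and $P_1^0(\partial_u+\lambda)=1-e^{-t(\lambda^2-\partial_u^2)}$, we see that $P_1^0-P_2$ is convolution with $-e^{-t\lambda^2}p_t*q$. This kernel is smooth and rapidly decreasing in $\lambda$, so the term is trace class. Its value at $w=0$ is
$$-Je^{-t\lambda^2}\int_0^\infty p_t(w)e^{-|\lambda|w}dw=-\tfrac12J\erfc(\sqrt t|\lambda|).$$
Since $\int\phi_1'\,du=-1$ and $\trl\varsigma=0$, the trace of this term is
$$\tfrac12\trl\big(\sign(A)\erfc(\sqrt t|A|)\big)+O(t^\infty).$$
By \eqref{erfc} and \eqref{AB} it tends to $-\eta_\Lambda(Y)$. Now apply Lemma \ref{atiyah} and let $t\to0$.
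\end{proof}

\section{The signature of a foliated manifold with boundary}

\subsection{Analytic signature $=$ Hodge signature $=$ de Rham signature}

We keep the setting of Section \ref{index}. Let $\cH_\pm$ be the space of $L^2$ harmonic $2k$-forms on $\widehat N$ with $*=\pm1$. As in \cite{An}, $\sho=\diml\cH_+-\diml\cH_-$, and $\san$ is the $L^2$ index of $D^+$ on $\widehat N$.

\begin{thm}\label{finitevol}
For an admissible metric, $b^\pm(N)=\diml\cH_\pm<\infty$, and
$$\sdr(N)=\sho(N)=\san(N)=\int_NL\,d\Lambda-\eta_\Lambda(Y).$$
\end{thm}

\begin{proof}
\emph{First step: the kernel of $\cD$ is graded by degree.} An element $\omega$ of $\ker\cD$ satisfies $D\omega=0$ on $N$. Square integrability on the cylinder means that
$$J\omega(0)=\omega(0),\qquad\omega(u)=e^{-u(|\bA|+1)}\omega(0)\quad(u\ge0).$$
On the collar $\omega(u)=e^{-(u+7)|\bA|}\omega(-7)$. Together with interior regularity, this puts $\omega|_N$ in every Sobolev space.

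Write $\omega(0)=(\alpha,\beta)$, and let the subscripts $0$ and $\perp$ denote the harmonic part and its complement. The condition $J\omega(0)=\omega(0)$ reads
\begin{equation}\label{bc}
\beta_\perp=-\sign(D_Y)\alpha,\qquad\varsigma\alpha_0=\alpha_0,\qquad\varsigma\beta_0=-\beta_0 .
\end{equation}
Using $d^*\omega=-d\omega$ and Green's formula on $N$, we get
$$\|d\omega\|_N^2=-\langle d\omega,d^*\omega\rangle_N=\langle d\alpha,\beta\rangle_Y=-\big\||D_Y|^{-1/2}d\alpha\big\|_Y^2 .$$
Hence $d\omega=d^*\omega=0$ on $N$ and $d\alpha=0$. The first equation of \eqref{bc} becomes $\beta_\perp=-|D_Y|^{-1}d^*\alpha$. All these conditions pass to the homogeneous components of $\omega$, so each component lies in $\ker\cD$.

The involution $\tau$ exchanges degrees $p$ and $n-p$, so only degree $2k$ contributes to the index. Thus
$$\indl\cD^+=\diml K_+-\diml K_-,$$
where $K_\pm$ is the part of $\ker\cD$ of degree $2k$ with $*=\pm1$. In this degree \eqref{bc} forces $\alpha_0=\beta_0=0$.

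\emph{Second step: $b^\pm(N)\le\diml\cH_\pm$.} Extend $\omega\in Z(N)$ by zero to $\widehat N$. It is the sum of a harmonic form $\omega_++\omega_-$, with $\omega_\pm\in\cH_\pm$, and an element of $\overline{dC_c^\infty}$. The latter space is $Q$-orthogonal to all closed $L^2$ forms, so
$$Q(\omega,\omega)=\|\omega_+\|^2-\|\omega_-\|^2.$$
Therefore $\omega\mapsto\omega_\pm$ is injective on $Z(N)_\pm$.

\emph{Third step: $\diml\cH_\pm\le\diml K_\pm$.} If $\omega$ is an $L^2$ solution of $D\omega=0$ on $\widehat N$, then $\omega(0)$ lies in the positive spectral subspace of $\bA$. Multiplication by $e^{-u_+}$ thus embeds $\ker_{L^2}D$ in $\ker\cD$, and $\cH_\pm$ in $K_\pm$. In particular $\ker_{L^2}D$ is finite dimensional. It is graded by degree, so $\san=\sho$.

\emph{Fourth step: $\diml K_\pm\le b^\pm(N)$.} Let $K_\pm^\epsilon\subset K_\pm$ be the subspace on which $\mathbf 1_{(0,\epsilon]}(|\bA|)\omega(0)=0$. Its codimension is at most $\trl\mathbf 1_{(0,\epsilon]}(|\bA|)$. This tends to zero with $\epsilon$, since $e^{-\bA^2}$ is trace class.

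For $\omega\in K_\pm^\epsilon$, the boundary value $\omega(0)$ has no harmonic part. So $\hat\omega=e^{u_+}\omega$ decays like $e^{-\epsilon u}$ and belongs to $\cH_\pm$. For $u\ge-7$ write $\hat\omega=(\alpha(u),\beta(u))$. Closedness gives $\partial_u\alpha=d_Y\beta$, and therefore
$$\hat\omega=d\gamma,\qquad\gamma(u)=-\int_u^\infty\beta(v)\,dv=-|D_Y|^{-1}\beta(u)\in L^2 .$$
The form $\tilde\omega=\hat\omega-d(\phi_2\gamma)$ is closed and vanishes for $u\ge-3$. So $\omega\mapsto\tilde\omega$ is a bounded operator from $K_\pm^\epsilon$ to $Z(N)$. By completeness, $d(\phi_2\gamma)\in\overline{dC_c^\infty}$. Hence $Q(\tilde\omega,\tilde\omega)=Q(\hat\omega,\hat\omega)=\pm\|\hat\omega\|^2$, and Lemma \ref{forms} gives $\diml K_\pm^\epsilon\le b^\pm(N)$. Let $\epsilon\to0$.

The three inequalities are therefore equalities, and Proposition \ref{ind} completes the proof.
\end{proof}

\subsection{The signature formula for tame domains}

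For two linear connections let
$$TL(\nabla^0,\nabla^1)=2k\int_0^1L(\nabla^1-\nabla^0,R^s,\dots,R^s)\,ds,$$
where $L$ is the polarized Hirzebruch polynomial and $R^s$ is the curvature of $(1-s)\nabla^0+s\nabla^1$. Then $d\,TL=L(\nabla^1)-L(\nabla^0)$.

Write a metric near $Y$ as $h=du^2+h_u$. The form $T(h)$ is the pullback to $Y$ of $TL(\nabla^0,\nabla^h)$, where $\nabla^0$ is the Levi-Civita connection of $du^2+h_0$. It is a polynomial in the curvature and the second fundamental form, and it vanishes for a product metric. The forms $L(h)$ and $T(h)$ do not change when $h$ is multiplied by a constant.

\begin{proof}[Proof of Theorem \ref{A}]
Let $N=X\setminus\Sigma$. Let $\chi\ge0$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\epsilon\le1$ put
$$r_\epsilon=\rho+\epsilon\chi(\rho/\epsilon),\qquad g_\epsilon=r_\epsilon^2\,\bar g,$$
and put $r_0=\rho$, $g_0=g$. These metrics have the following properties.
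\begin{enumerate}
\item[(a)] $g_\epsilon$ is nondecreasing in $\epsilon$, and equals $g$ on $\{\rho\ge2\epsilon\}$.
\item[(b)] The $\bar g$-derivatives of $\log r_\epsilon$ are bounded uniformly in $\epsilon\in[0,1]$. Hence $g_\epsilon$ and its restriction to $Y$ are regular at scale $r_\epsilon(x)$ at $x$, uniformly in $x$ and $\epsilon$.
\item[(c)] For $\epsilon>0$ we have $\epsilon\le r_\epsilon\le C$, so $g_\epsilon$ has bounded geometry and finite volume.
\end{enumerate}

\emph{First step: the formula for $g_\epsilon$, $\epsilon>0$.} On a uniform collar $[-\delta,0]$ write $g_\epsilon=du^2+h_u$. Let $g'=du^2+h_{\vartheta(u)u}$, where $0\le\vartheta\le1$ is $0$ near $0$ and $1$ near $-\delta$, and let $g'=g_\epsilon$ off the collar. The metric $g'$ is admissible and uniformly equivalent to $\bar g$. Theorem \ref{finitevol} gives
$$\sdr(X)=\int_NL(g')\,d\Lambda-\eta_\Lambda(Y,g_\epsilon).$$
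That theorem also gives the assertion about the Hodge and analytic signatures.

The form $TL(\nabla^{g'},\nabla^{g_\epsilon})$ and its differential are bounded for $\bar g$. Multiply the form by $1-\chi(\rho/s)$, which has compact support in $N$, and apply Stokes' theorem for the Ruelle--Sullivan current. The error term is $O(\bar\mu(N\cap\{\rho\le2s\}))$, which tends to zero with $s$. We obtain
\begin{equation}\label{eps}
\sdr(X)=\int_NL(g_\epsilon)\,d\Lambda-\int_YT(g_\epsilon)\,d\Lambda-\eta_\Lambda(Y,g_\epsilon).
\end{equation}

\emph{Second step: the local terms.} By (b) and scale invariance, $L(g_\epsilon)$ and $T(g_\epsilon)$ are bounded for $\bar g$, uniformly in $\epsilon\in[0,1]$. By (a) and dominated convergence, their integrals tend to those of $L(g)$ and $T(g)$ as $\epsilon\to0$.

\emph{Third step: the eta invariant.} Let $e_t^\epsilon$ be the function $e_t$ of $(Y,g_\epsilon)$. It is defined almost everywhere for $\epsilon=0$ too, by Lemma \ref{geom}. Since $d\mu_{g_\epsilon}=r_\epsilon^m\,d\bar\mu$ on $Y$, Lemma \ref{density} and (b) give
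\begin{equation}\label{dom}
\Big(\int_0^\infty|e^\epsilon_t|\,dt\Big)d\mu_{g_\epsilon}\le C\,d\bar\mu\qquad(0\le\epsilon\le1).
\end{equation}
In particular $\eta_\Lambda(Y,g)$ converges absolutely.

For almost every $y$, each closed $g$-ball about $y$ in its leaf of $Y$ is compact. By (a), $g_\epsilon=g$ on that ball for small $\epsilon$. By (K2), $e^\epsilon_t(y)\to e^0_t(y)$ for every $t$. For fixed $y$ and $s$, these functions are uniformly bounded on $(0,s]$, by Lemma \ref{density} and (K1). Together with \eqref{dom}, this gives
$$\lim_{\epsilon\to0}\int_Y\int_0^se^\epsilon_t\,dt\,d\mu_{g_\epsilon}=\int_Y\int_0^se^0_t\,dt\,d\mu_g\qquad\text{for every }s.$$

It remains to control large times. For $0<\epsilon\le1$, properties (a) and (c) allow us to apply Lemma \ref{mono} to $g_\epsilon$ and $g_1$. With Lemma \ref{density} this gives
$$\int_Y\int_s^\infty|e_t^\epsilon|\,dt\,d\mu_{g_\epsilon}\le\Theta_{g_\epsilon}(s)\le\Theta_{g_1}(s).$$
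The right side is independent of $\epsilon$ and tends to zero as $s\to\infty$. The corresponding tail for $\epsilon=0$ tends to zero by absolute convergence. Thus $\eta_\Lambda(Y,g_\epsilon)\to\eta_\Lambda(Y,g)$, and \eqref{main} is the limit of \eqref{eps}.
\end{proof}

\subsection{Arbitrary boundaries}

\begin{lem}\label{interior}
If $X$ is tame, then $b^\pm(\inte X)=b^\pm(X)$.
\end{lem}

\begin{proof}
The inequality $\le$ is monotonicity. For the converse we work with $\bar g$ on $N$. Let $Z_\delta\subset Z(N)$ consist of the forms supported at distance at least $\delta$ from $Y$. For small $\delta$, a bi-Lipschitz compression of the collar identifies $Z(N)$ with $Z_\delta$ and preserves $Q$. So $b^\pm(X)=b^\pm(Z_\delta)$.

Fix $s$ much smaller than $\delta$ and than the injectivity radius. Choose a Borel set $\Gamma\subset N$ which is $s$-separated and $s$-dense in each leaf; it can be selected greedily from countably many small transversals. Give $\Gamma$ a Borel linear order. Take a uniformly smooth partition of unity subordinate to the balls $B(x,2s)$, $x\in\Gamma$.

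To each simplex $x_0<\dots<x_p$ of the nerve, $p\le n$, attach the ball $B(x_0,4(n+1-p)s)$. This ball is contained in the balls of the faces. On the balls meeting the support of a form in $Z_\delta$, the Poincar\'e lemma holds with uniformly $L^2$-bounded operators \cite{IL}. The \v Cech--de Rham construction and its collating formula \cite[\S9]{BT} therefore give bounded operators $I,W,H$ such that
$$\omega=WI\omega+dH\omega\qquad(\omega\in Z_\delta).$$
Here $I\omega$ is an $\ell^2$ cochain on the $2k$-simplices, $W$ is the Whitney map, and $H\omega$ is an $L^2$ form. Each of the three operators enlarges supports by $O(s)$. In particular $WI\omega\in Z_{\delta/2}$, and $Q(WI\omega,WI\omega)=Q(\omega,\omega)$.

Let $V_r\subset Z_\delta$ be the subspace on which $I\omega$ vanishes on all simplices whose ball meets $\{\rho<r\}$. Each vertex lies in boundedly many simplices, and the balls $B(x,s/2)$ are disjoint. So the codimension of $V_r$ is at most $C\bar\mu(N\cap\{\rho<Cr\})$, which tends to zero with $r$.

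For $\omega\in V_r$, the form $WI\omega$ is supported in $\{\rho\ge r\}$ and at distance at least $\delta/2$ from $Y$. This set is relatively compact in $\inte X$. Lemma \ref{forms} gives $b^\pm(V_r)\le b^\pm(\inte X)$, and we let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{B}, between any compact set and any open neighbourhood of it there is a tame domain containing the compact set in its interior. So $U$ has tame exhaustions, and $\overline U$ lies in a tame domain $X'$. Then $b^\pm(U)\le b^\pm(X')<\infty$.

For any tame exhaustion, the spaces $Z(X_j)$ increase and have dense union in $Z(U)$. Lemma \ref{forms} gives $\sdr(X_j)\to\sdr(U)$. Also $\int_{X_j}L\,d\Lambda\to\int_UL\,d\Lambda$. Applying Theorem \ref{A} to $X_j$ shows that the limit in \eqref{limit} exists and has the stated value. The last assertion is Lemma \ref{interior}.
\end{proof}

\subsection{A boundary with infinite eta invariant}\label{example}

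\begin{prop}
There is a domain in the foliation of $\mathbb T^4\times\R$ by the tori $\mathbb T^4\times\{t\}$, with a smooth leafwise metric and a finite absolutely continuous $\Lambda$, with the following properties. Almost every leaf is transverse to the boundary, so that it meets the boundary in a closed $3$-manifold $Y_t$. The integrals $\int\eta(Y_t)\,d\Lambda(t)$ and $\int(\int_{Y_t}T)\,d\Lambda(t)$ are infinite and of opposite signs.
\end{prop}

\begin{proof}
Write $\mathbb T^4=\mathbb T^2_x\times\mathbb T^2_w$. Choose symmetric $2\times2$ matrices $A_1,A_2$ which do not commute. Take a metric, independent of $t$, which near $w=0$ is
$$dw_1^2+dw_2^2+\big\langle(1+2w_1A_1+2w_2A_2)\,dx,dx\big\rangle .$$
In dimension four, $T$ is a nonzero constant times $\sum_a\langle\nabla\nu,e_a\rangle\wedge\langle R\nu,e_a\rangle$, where $\nu$ is the unit normal and $(e_a)$ is an orthonormal frame. It is thus the pullback under $\nu$ of a smooth $3$-form on the unit sphere bundle.

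Let $I(w,r)$ be the integral of $T$ over the boundary of the tube $\mathbb T^2\times B(w,r)$. There $\nu=\cos\theta\,\partial_{w_1}+\sin\theta\,\partial_{w_2}$, so $I$ extends continuously to $r=0$. At $r=0$ the curvature factor is a multiple of $dx_1\wedge dx_2$, and only the $d\theta$ component of $\nabla\nu$ contributes. Hence $I(0,0)$ is a nonzero constant times
$$\int_{\mathbb T^2}\langle R(\partial_{x_1},\partial_{x_2})\partial_{w_1},\partial_{w_2}\rangle\,dx .$$
The torus $w=0$ has flat normal connection and shape operators $\mp A_1,\mp A_2$. By the Ricci equation the integrand is $\pm[A_1,A_2]_{12}\ne0$. Therefore $I(w,r)$ has a fixed sign and $|I(w,r)|\ge c>0$ for all small $w$ and $r$.

Choose disjoint small discs $B(w^i,\delta_i)$ converging to $0$. Let $\varphi$ be a smooth even function with $\varphi(0)=1$, with $\varphi'<0$ on $(0,1)$, and with $\varphi=0$ on $[1,\infty)$. If $\epsilon_i\downarrow0$ fast enough, the function $h=-\sum_i\epsilon_i\varphi(|w-w^i|/\delta_i)$ is smooth. Let $X=\{h\le t\le1\}$.

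For $t<0$ different from all the $-\epsilon_i$, the leaf at height $t$ is transverse to $\partial X$. It meets $X$ in $n(t)=\#\{i:\epsilon_i>|t|\}$ disjoint tubes, each of signature zero. The classical formula \cite{APS,Gi} gives
$$\eta(Y_t)=-\int_{Y_t}T+O(1),\qquad\Big|\int_{Y_t}T\Big|\ge c\,n(t),$$
and the sign of $\int_{Y_t}T$ does not vary. Since $n(t)\to\infty$ as $t\uparrow0$, there is a finite absolutely continuous measure $\Lambda$ on $(-1,0)$ with $\int n\,d\Lambda=\infty$. It is holonomy invariant because the foliation is a product.
\end{proof}

\end{document}
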